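# Exact Exponents of Temporal Griffiths Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Environmental noise makes the lifetime of an active system grow only as a power $N^\zeta$ of its size. Whether it also makes the susceptibility diverge in finite dimensions has remained undecided. We answer this question for the contact process with parallel updating and temporal disorder. In every dimension $d\ge1$, and throughout the active phase as long as subcritical periods can occur, we prove that $\zeta$ exists and exceeds $1/d$. We prove that the density relaxes with exponent $d\zeta-1$ and that the response to a field is singular with exponent $(d\zeta-1)/(d+1)$. The zero-field susceptibility is therefore infinite for $\zeta<1+2/d$ and finite for $\zeta>1+2/d$. Both cases occur in every dimension.

---

Rare fluctuations of the disorder can control the behavior of a system far from its critical point. For spatial disorder they produce Griffiths phases, in which power laws fill a whole region of the phase diagram [1]. Disorder in time has a comparable effect: in one-variable population models it reduces the lifetime from an exponential to a power of the system size [2].

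Vazquez, Bonachela, López and Muñoz [3] introduced *temporal Griffiths phases* (TGPs) as the spatially extended form of this effect. They observed lifetimes $\tau(N)\sim N^\zeta$ in $d=2$ and derived a divergent susceptibility in mean field. Their data could not tell whether this divergence persists in $d=2$, and their analysis suggested that demographic noise makes it transient. Vojta and Hoyos [4] later predicted, by an approximate strong-noise renormalization, that $\zeta$ tends to $1/d$ at criticality. Simulations in $d=1$ and $2$ support their theory [5]. On the rigorous side, Kesten, Sidoravicius and Vares proved survival in $d=1$ when adverse times are rare enough [6], and survival has since been proved for related layered environments [7]. To our knowledge, the susceptibility exponent of a finite-dimensional TGP has not been determined, even heuristically. Is the divergence real? Where does it end? How is it related to the lifetime?

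We study the temporally disordered contact process with parallel updating, that is, directed bond percolation with random layers, as in Jensen's work [8]. Bonds lead from $(x,t)$ to $(y,t+1)$, where $y$ is $x$ or a nearest neighbor of $x$ in $\mathbb Z^d$. They are open independently with probability $b(t)=b_0+\sigma u(t)$, where the $u(t)$ are independent and identically distributed (i.i.d.). A site is active at time $t+1$ if an open bond leads to it from an active site. We consider only values of $b_0$ for which the support of $b(t)$ is a compact subset of $(0,1)$, and we call its lowest point $b_{\min}$.

We write $P^\omega$ for probabilities in a given environment $\omega=\{b(t)\}$, while $P$ and $E$ include the average over $\omega$. The descendants of a set $A$ at time $t$ form the set $\xi_t^A$. For $A=\{0\}$ we write $\xi_t$, and $t_*$ is its extinction time. Put

$$\theta=P(t_*=\infty),\qquad \Delta(t)=P(t<t_*<\infty).$$

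The critical point $b_{0,c}$ is the infimum of the $b_0$ with $\theta>0$, and $b_{c,\rm pure}$ is its value without disorder.

For one site active at time $t$, let $q(t,t')$ be the $P^\omega$-probability of having a descendant at time $t'$, and let $M(t,t')$ be the mean number of descendants. Following one descendant, summing over all of them, and using the finite speed of propagation give, respectively,

$$q(t,t'')\ge q(t,t')\,q(t',t''),\quad M(t,t'')\le M(t,t')\,M(t',t''),\quad M(0,t)\le(2t+1)^d q(0,t).\tag{1}$$

In analogy with Kesten's exponent for random recursions [9], define

$$\zeta=\sup\{s\ge0:\ E\,M(0,t)^{-s}\le1\ \text{for all } t\}.\tag{2}$$

By convexity and continuity, the inequality in (2) holds exactly for $0\le s\le\zeta$. The pure subcritical process dies exponentially fast [10]. If $b_{\min}<b_{c,\rm pure}$, some $M(0,t)$ is therefore below $1$ with positive probability, and $\zeta<\infty$.

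Starting from a fully active lattice, let $\rho(t)$ be the mean density, and let $\tau(N)$ be the mean lifetime on a torus of $N=L^d$ sites. A field $h$ activates each site spontaneously with probability $1-e^{-h}$ per time step. The stationary density is then $\rho_{st}(h)$, and the susceptibility is $\Xi(h)=d\rho_{st}/dh$.

**Theorem.** *Let $d\ge1$, $b_0>b_{0,c}$ and $b_{\min}<b_{c,\rm pure}$. Then $1/d<\zeta<\infty$, and:*

**(i)** *$\tau(N)=N^{\zeta+o(1)}$ as $N\to\infty$.*

**(ii)** *$\rho(t)-\rho(\infty)=\Delta(t)=t^{-(d\zeta-1)+o(1)}$ as $t\to\infty$.*

**(iii)** *Let*
$$\phi=\frac{d\zeta-1}{d+1}.$$
*As $h\to0^+$, the $k$th derivative of $\rho_{st}$ has a finite limit for $1\le k<\phi$, and has modulus $h^{\phi-k+o(1)}$ for $k>\phi$. In particular, $\Xi(h)=h^{\phi-1+o(1)}$ diverges for $\zeta<1+2/d$, and $\Xi(0^+)<\infty$ for $\zeta>1+2/d$.*

The exponents have a simple heuristic reading. Adverse spells that thin the population by a factor $K$ occur at a rate of about $K^{-\zeta}$. A cluster of age $t$ has about $t^d$ sites, so it dies at rate $t^{-d\zeta}$, having covered a space-time volume $t^{d+1}$. The difficulty is to show that no slower route to extinction is more likely, even for weak disorder and close to $b_{0,c}$.

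The proof has nine steps. Step 1 gives the lower bounds on extinction. Steps 2–4 show that the survival probability has negative moments up to order $\zeta$. Steps 5–7 turn this into a renormalization scheme, and Steps 8 and 9 extract the exponents.

Below, $|x|$ is the maximum norm, $\Lambda_r=\{x:|x|\le r\}$, $G$ is the symmetry group of the cube, and $\psi(A)$ is the $P$-probability that $A$ dies out. Positive constants $c,C$ may change from line to line but do not depend on the scales, which are taken large. We use three standard tools.

- *Trials.* Under $P$, the future after a stopping time is independent of the past. If one site achieves something within a given time with probability $p$, we may try repeatedly from currently active sites. The probability of being alive after $k$ failed trials is at most $(1-p)^k$.
- *Harris' inequality* [11]. Decreasing events are positively correlated. This holds under $P$, because the bonds are increasing functions of independent variables.
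- *The influence theorem* [12]. Let an increasing event of probability $F$ depend on finitely many independent bonds, and let $I_e$ be the probability that bond $e$ is pivotal. Then $\sum_e I_e\ge cF(1-F)\ln[1/(2\max_e I_e)]$.

**Step 1: adverse spells.** Fix $s>\zeta$ and $n$ with $Z=E\,M(0,n)^{-s}>1$. The variables $Y_i=-\ln M((i-1)n,in)$ are i.i.d. and bounded. Reweight their law by $e^{sY}/Z$. By convexity of $\ln Z$ in $s$, the new mean is positive. With probability at least $1/2$, the partial sums then pass $\ln(2K)$ within $C\ln K$ terms, with bounded overshoot. Since $Z>1$, undoing the reweighting costs at most a factor $CK^s$. By (1), passage implies $M\le1/(2K)$. Hence

$$\text{any set of at most $K$ sites dies within time $C\ln K$ with probability at least } cK^{-s}.\tag{3}$$

This has three consequences. First, $\xi$ has at most $(4t+1)^d$ sites up to time $2t$. Applying (3) repeatedly between $t$ and $2t$ gives

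$$\Delta(t)\ge c\min\{1,\ t^{1-ds}/\ln t\}.\tag{4}$$

Second,

$$P(0<|\xi^A_t|\le K)\le CK^s\,P\big(A\text{ dies during }(t,t+C\ln K]\big)\le CK^s|A|\,\Delta(t).\tag{5}$$

Third, the probability of surviving for a time $K^{s+1}$ without exceeding $K$ sites tends to zero. So $\xi$ exceeds $K$ sites by time $K^C$ with probability at least $\theta/2$.

Let $t_r$ be the least time by which $\xi$ has reached distance $r$ with probability at least $\theta/2$. The third consequence gives $r\le t_r\le(2r)^C$.

**Step 2: large boxes survive.** Let $f(K)=P(q(0,\infty)<1/K)$. Since $\theta>0$, some $K_0$ has $f(K_0)<1$. Cut the environment at the first time at which $q(0,t)<1/K_0$, and repeat from there. Each piece is completed with probability $f(K_0)$ and has $q\ge b_{\min}/K_0$, whether completed or not. By (1), $f((K_0/b_{\min})^j)\le f(K_0)^j$, so

$$f(K)\le K^{-c}.\tag{6}$$

Only $\theta>0$ was used, so (6) also holds at some $b_0'\in(b_{0,c},b_0)$. We next prove

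$$\psi(\Lambda_R)\le R^{-c}.\tag{7}$$

We bound influences by translating boxes, a device due to Duminil-Copin, Kozma and Tassion [13]. Fix the noise $u$ and a time horizon. Let $F(r,\beta)$ be the probability that $\Lambda_r$ survives to the horizon when $b_0$ is replaced by $\beta\in[b_0',b_0]$. Put $k=\lfloor\sqrt R\rfloor$ and $D_r=F(r+k,\beta)-F(r-k,\beta)$.

For $y\in\Lambda_k$, both $\Lambda_r$ and $\Lambda_r+y$ lie between $\Lambda_{r-k}$ and $\Lambda_{r+k}$. Suppose that $e+y$ is pivotal for $\Lambda_r+y$ but not for $\Lambda_r$. Then, for one of the two states of this bond, $\Lambda_{r+k}$ survives and $\Lambda_{r-k}$ does not. Translation invariance gives $I_e\le I_{e+y}+CD_r$.

At most one bond per time step is both open and pivotal, so $\sum_yI_{e+y}\le C$. Averaging over $y$ gives

$$\max_eI_e\le C(k^{-d}+D_r).$$

The $D_r$ telescope along $r=k,3k,5k,\dots\le R-k$. For one such $r$ we therefore have $\int D_r\,d\beta\le CR^{-1/2}$. Thus $\max_eI_e\le CR^{-1/4}$ outside a set of $\beta$ of measure $CR^{-1/4}$.

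By Russo's formula $\partial_\beta F=\sum_eI_e$ and the influence theorem, $\ln[F/(1-F)]$ increases by at least $c\ln R$ between $b_0'$ and $b_0$. Since $F(r,b_0')\ge q'$, the value of $q(0,\infty)$ at $b_0'$, we obtain $1-F(R,b_0)\le R^{-c}/q'$. Sending the horizon to infinity and applying (6) to $q'$ proves (7).

**Step 3: a first algebraic bound on $\Delta$.** We first show how to reach a prescribed site at polynomial cost.

By symmetry, with probability at least $c$ the cluster first reaches distance $r$ by time $t_r$ and does so at a site with $x_1=r$ and all $x_j\in[0,r]$. The time remaining until $t_r$ is less than $t_r$. By the definition of $t_r$, the descendants of that site survive this remaining time without moving a distance $r$ with probability at least $\theta/2$.

Using symmetry again, $\xi_{t_r}$ meets $\{r\le x_1\le2r,\ 0\le x_j\le2r\text{ for all }j\}$ with probability at least $c$. Hence, on a set of environments of probability at least $c/2$, this move has $P^\omega$-probability at least $c/2$. The same set of environments serves for all images of the move under $G$.

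Point each move toward a target, using each coordinate twice as the long direction. These $2d$ moves reduce a distance of at most $4r$ to at most $2r$. Do this for decreasing powers of two, down to $r=1$, and finish with $2d$ single bonds. Only $O(\ln R)$ moves are needed to reach a target in $\Lambda_R$. We obtain a time $v\le R^C$ and a set $\mathcal N$ of environments, with $P(\mathcal N)\ge R^{-C}$, on which

$$P^\omega(y\in\xi_v)\ge R^{-C_1}\quad\text{for all }y\in\Lambda_R.\tag{8}$$

By Step 1, with probability at least $\theta/2$ the cluster contains, at some time at most $R^C$, a set of $k=\lceil R^{C_1+1}\rceil$ sites more than $2v$ apart. Condition on $\mathcal N$ for the next $v$ steps, and call the resulting active set $B$.

Let $S$ be the set of sites from which infinite paths start at that final time. It is independent of the past. By Markov's inequality, with probability at least $1-2\psi(\Lambda_R)$, at least half of the $k$ sites are within distance $R$ of $S$. Given $\omega$ and $S$, these sites connect to $S$ independently, each with probability at least $R^{-C_1}$. Therefore

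$$E[\psi(B)\mid\mathcal N]\le2\psi(\Lambda_R)+e^{-R/2}\le R^{-c}.$$

So one site produces a set with $\psi\le2R^{-c}$ within time $R^C$, with probability at least $R^{-C}$. Repeated trials give $\Delta(t)\le2R^{-c}+(1-R^{-C})^{\lfloor t/R^C\rfloor}$. Choosing $R\approx t^{1/(3C)}$, we find $\gamma>0$ such that

$$\Delta(t)\le t^{-2\gamma}.\tag{9}$$

Comparison with (4) proves $d\zeta\ge1+2\gamma>1$.

**Step 4: negative moments.** We claim that

$$E\,q(0,\infty)^{-s}<\infty\quad\text{for all }s<\zeta.\tag{10}$$

Let $\zeta'=\liminf_{K\to\infty}[-\ln f(K)/\ln K]$, which is positive by (6). It suffices to rule out $\zeta'<\zeta$, so suppose that this holds. By (9), we can fix $a$ so that $D=\lceil K^a\rceil$ satisfies $2K\Delta(D)\le K^{-2\zeta}$.

Cut the environment into i.i.d. pieces as follows. If $q(0,t)$ falls below $1/K$ by time $D$, the piece ends when it first does so and is *short*. Otherwise the piece is *long*, and it ends when $q(0,t)$ falls below $1/(2K)$, if ever.

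Every piece has $q\ge1/K_1$, where $K_1=2K/b_{\min}$, and is finite with probability at most $f(K)$. A finite long piece requires $q(0,D)-q(0,\infty)>1/(2K)$. This difference has mean $\Delta(D)$, so such a piece has probability at most $K^{-2\zeta}$.

Fix an integer $J$ with $\zeta(J-1-ad)\ge(J+1)\zeta'$. If $q(0,\infty)<K_1^{-J}$, then at least $J$ pieces are finite. There are three cases.

- More than $J$ pieces are finite. This has probability at most $f(K)^{J+1}$.
- Exactly $J$ are finite, and one of these is long. This has probability at most $Jf(K)^{J-1}K^{-2\zeta}$.
- Exactly $J$ are finite, all short. Then $q(0,JD)\le K_1^{1-J}$, so $M(0,JD)\le CK^{ad+1-J}$ by (1). By (2), this has probability at most $CK^{-\zeta(J-1-ad)}$.

Each bound is at most $K^{-(J+1)\zeta'+o(1)}$. Hence $\zeta'\ge(J+1)\zeta'/J$, a contradiction. This proves (10).

**Step 5: steering.** The use of symmetry in this step follows Bezuidenhout and Grimmett [14]. For a large length $r$, put

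$$m=\lfloor r^\eta\rfloor,\qquad n=m(4m+1)^d,\qquad U=t_r\lceil\ln^3r\rceil.$$

Here $\eta\in(0,1/4)$ is fixed so small that $n^{\zeta+1}m^{d+1}r^{-2\gamma}\to0$. A *nucleus centered at $x$* is a set $A\subset x+\Lambda_m$ with $\psi(A)\le m^{-\gamma}$. Since $E[\psi(\xi_m);\,t_*>m]=\Delta(m)$, Markov's inequality gives

$$P(t_*>m,\ \xi_m\text{ is not a nucleus centered at }0)\le m^{-\gamma}.\tag{11}$$

Let $W=\{x:x_1\ge r,\ x_j\ge0\text{ for all }j\}$. We claim that, for each $g\in G$, a nucleus centered at $0$ can make the following *hop*. Except with probability $m^{-c}$, its descendants include, within time $U$, a nucleus centered in $gW+\Lambda_{m^2}$.

To prove this, take a nucleus $A$ centered at $0$. Let $F_g$ be the increasing event that it produces a nucleus centered in $gW$ within time $U/2$. With probability at least $c$, any descendant moves a distance $r$ outward in the first coordinate within time $t_r$ and then forms a nucleus within $m$ further steps. The sets $gW$ cover $\{|x|\ge r\}$, so repeated trials give

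$$P(\text{no }F_g\text{ occurs})\le\psi(A)+e^{-c\ln^3r}\le2m^{-\gamma}.$$

By Harris' inequality, some $F_g$ fails with probability at most $(2m^{-\gamma})^{1/|G|}$. We then say that $A$ is *aimed at* $gW$.

By (11) and symmetry, one site produces in $m$ steps a nucleus aimed in any prescribed direction, with probability at least $\theta/(2|G|)$. Starting from an arbitrary nucleus, make $\lceil\ln^2r\rceil$ such trials. Except with probability $2m^{-\gamma}$, one succeeds. This shifts the center by at most $m^2$ and takes less than $U/2$ time steps, which proves the claim.

Hops show that spreading is almost ballistic. Start from one site, form a nucleus, and make $R=\lfloor m^{c/2}\rfloor$ hops in the same direction. With probability at least $\theta/2$, this reaches distance $r'=\lfloor Rr/2\rfloor$ by time $m+RU$. Thus

$$t_{r'}/r'\le C(\ln r)^3\,t_r/r,\qquad r'\ge r^{1+c}.$$

Iteration gives a sequence $r\to\infty$ along which $\ln(t_r/r)=O((\ln\ln r)^2)$. From now on $r$ belongs to this sequence, so $U=r^{1+o(1)}$. Put

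$$w=10U,\qquad T=m+(d\lceil8w/r\rceil+2)\,U.$$

Then $w\le T=r^{1+o(1)}$.

Suppose that $\xi_m$ is a nucleus centered at $0$, and fix a target $y\in\Lambda_{4w}$. Hop toward $y$, cycling through the coordinates for the long direction. In each coordinate a hop moves backward by at most $m^2$ and forward by at most $U+2m$. Each cycle of $d$ hops therefore changes a coordinate error $e$ into at most $\max(e-r/2,\,3U/2)$. After $\lceil8w/r\rceil$ cycles the center stays within $2U$ of $y$.

Stop at the first nucleus obtained at a time at least $T-2U$. This time is at most $T-U$. Each hop lasts at least $r/2$, so only $r^{o(1)}$ hops are used. At time $T$, all descendants of the last nucleus lie within $5U=w/2$ of $y$. They number at least $n$, except with probability

$$m^{-\gamma}+Cn^{\zeta+1}m^d\Delta(U)\le m^{-c},$$

by (5), (9) and the choice of $\eta$.

Let $\mathcal C$ be the event that $\xi_T$ has at least $n$ sites in every box $z+\Lambda_w$ with $|z|\le3w$. Apply the preceding bound to the boundedly many targets in $(w/2)\mathbb Z^d\cap\Lambda_{4w}$. With (11), this gives

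$$P(t_*>m,\ \mathcal C\text{ fails})\le\delta^4,\qquad\delta=m^{-c_1},$$

for some $c_1\in(0,1/2)$.

Call a time slab of length $T$ *regular* if $q(0,m)\ge\delta$ and $P^\omega(t_*>m,\ \mathcal C\text{ fails})\le\delta^3$, with time counted from its start. By (6) and Markov's inequality, a slab is irregular with probability at most $r^{-c}$. A regular slab has two properties.

**(a)** From one site, $\mathcal C$ occurs with $P^\omega$-probability at least $q(0,m)-\delta^3\ge q(0,T)/2$.

**(b)** Any $n$ sites in $x+\Lambda_w$ produce $n$ sites in every $x'+\Lambda_w$ with $|x'-x|\le2w$, except with $P^\omega$-probability $3\delta$.

For (b), choose $k=\lceil\delta^{-2}\rceil$ of the sites more than $2m$ apart. They survive to time $m$ independently, so the failure probability is at most $(1-\delta)^k+k\delta^3\le3\delta$.

**Step 6: blocks.** Fix $s>1/d$. A *block description* of width $\ell$ and error $\varepsilon$ has three ingredients.

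- A translation-covariant, increasing rule declares each block $z\in\mathbb Z^d$ *occupied* or not, according to the active sites in $\ell z+\Lambda_\ell$. A full box is occupied and an empty one is not.
- A stopping time of the environment, of finite mean, cuts time into i.i.d. *epochs*. Each is labeled good or bad by its own environment. Bad epochs carry a cost $X\ge0$, with $E[e^{sX};\text{bad}]\le\varepsilon$.
- Suppose that $z$ is occupied at the start of an epoch, and use only bonds in $\ell z+\Lambda_{10\ell}$. After a good epoch, any prescribed block equal or adjacent to $z$ is occupied with $P^\omega$-probability at least $1-\varepsilon$. After a bad epoch, $z$ is occupied with $P^\omega$-probability at least $e^{-X}$.

We show that for $1/d<s<\zeta$ such descriptions exist with arbitrarily small error. Take $\ell=2T$. Declare $z$ occupied if $\ell z+\Lambda_\ell$ contains a translate of $\Lambda_w$ with at least $n$ active sites. An epoch consists of slabs, up to the first run of $J=\lceil2T/w\rceil=r^{o(1)}$ consecutive regular ones. It is good if it has no irregular slab.

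In a good epoch, (b) moves the small box to the center of the prescribed block, except with probability $3\delta J\to0$.

Consider a bad epoch with $j$ irregular slabs, and write $q$ for the survival probability across a slab.

- In an irregular slab, follow one site. By symmetry, with probability at least $2^{-d}q$ it has a descendant displaced toward $\ell z$ in every coordinate. This descendant is still in $\ell z+\Lambda_\ell$.
- In a regular slab directly after an irregular one, (a) restores occupation with probability at least $q/2$.
- In the other slabs, at most $(j+1)J$ in number, (b) maintains occupation. Together they cost a factor no smaller than $2^{-j-1}$.

Let $e^{-X}$ be the product of these factors. All paths used stay in $\ell z+\Lambda_{10\ell}$. There are at most $J^j$ arrangements of the irregular slabs, so

$$E[e^{sX};\text{bad}]\le C\sum_{j\ge1}\big(CJ\,E[q^{-s};\text{irregular}]\,E[q^{-s}]\big)^j.$$

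By (10) and Hölder's inequality, $E[q^{-s}]\le C$ and $E[q^{-s};\text{irregular}]\le r^{-c}$. The error therefore tends to zero as $r\to\infty$.

**Step 7: renormalization.** This step uses only $s>1/d$ and the definition of a block description. Treating bad layers scale by scale goes back to [6]; here we need the sharp exponent.

Fix $\kappa>0$ with $\kappa<ds-1$ and $\kappa(d+2+ds)<1$. Suppose that $\varepsilon$ is below a threshold depending only on $d$, $s$ and $\kappa$. We construct a new description with

$$\ell'=R\ell,\qquad\varepsilon'=R^{-(ds-1-\kappa)}\varepsilon,\qquad R=\lceil\varepsilon^{-\kappa}\rceil.\tag{12}$$

A new block $z$ is occupied if at least $R^d/2$ old blocks in $Rz+\Lambda_{R-1}$ are. A new epoch lasts until $J=3dR$ consecutive good old epochs have occurred. By translation invariance take $z=0$, and let $z'$ be $0$ or adjacent to it. A run of $J$ good old epochs has two properties.

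**(A)** If one old block in $\Lambda_{R-1}$ is occupied before the run, then $z'$ is occupied after it, except with probability $CR^{d+1}\varepsilon$.

Indeed, each of the at least $R^d$ targets in $Rz'+\Lambda_{\lfloor R/2\rfloor}$ is reached by a shortest path of blocks, padded with pauses to length $J$. Each path fails with probability at most $J\varepsilon$.

**(B)** If more than $C_0=205^d$ old blocks in $\Lambda_{R-1}$ are occupied, the failure probability is at most $CR^{d+2}\varepsilon^2$.

To see this, divide $\Lambda_{R-1}$ into $5^d$ nearly equal boxes. One contains more than $41^d$ occupied blocks, so two of them differ by a vector $v$ with $20<|v|\le R/2-1$. For each target, use the path from the first block and its translate by $v$. They use disjoint bonds, so both fail with probability at most $(J\varepsilon)^2$. If this happens for no target, at least $R^d/2$ blocks of $Rz'+\Lambda_{R-1}$ are occupied.

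All bonds used in (A) and (B) lie in $\Lambda_{10\ell'}$. Write $\mathcal L=\ln^2(1/\varepsilon)$, and classify new epochs by the number of bad old epochs they contain.

*None.* The new epoch is declared good, and (B) applies.

*One, of cost $X$.* Choose $cR^d$ occupied old blocks more than $20$ apart. They remain occupied until the end of the bad epoch independently, each with probability at least $(1-\varepsilon)^Je^{-X}\ge e^{-X}/2$.

If $R^de^{-X}\ge\mathcal L$, a binomial tail bound shows that more than $C_0$ remain, except with probability $\varepsilon^2$. Then (B) applies, and the new epoch is declared good.

Otherwise it is declared bad. At least one block remains with probability at least $cR^de^{-X}/\mathcal L$. By (A), we may take $e^{X'}=C\mathcal LR^{-d}e^X$.

*A number $j\ge2$, of costs $X_i$.* The new epoch is declared bad. Following one block in place and then using (A), we may take $e^{X'}=2^{j+1}\prod_ie^{X_i}$.

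Each bad old epoch is preceded by fewer than $J$ consecutive good ones. Summing over their positions gives

$$E[e^{sX'};\text{bad}]\le CJ(\mathcal LR^{-d})^s\varepsilon+C\sum_{j\ge2}(2^sJ\varepsilon)^j\le C\mathcal L^sR^{1-ds}\varepsilon+CR^2\varepsilon^2.$$

For small $\varepsilon$, both this quantity and the failure probability $CR^{d+2}\varepsilon^2$ of good epochs are below the $\varepsilon'$ of (12). This completes the construction.

**Step 8: lifetime and relaxation.** Iterating (12) gives levels $k=0,1,\dots$ with

$$\varepsilon_k=\varepsilon_0(\ell_k/\ell_0)^{-(ds-1-\kappa)},\qquad\ell_{k+1}\le C\ell_k^{1+\kappa ds}.$$

The errors decrease doubly exponentially, so $k=O(\ln\ln\ell_k)$. A new epoch contains at least $R$ old ones, and at most $2J$ on average. By Wald's identity, a level-$k$ epoch has mean duration at most $C(6d)^k\ell_k=\ell_k^{1+o(1)}$. Its duration is always at least $\ell_k/\ell_0$.

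On the torus, take the last $k$ with $21\ell_k\le L$. Block $0$ is initially occupied. It stays occupied for $\lfloor\varepsilon_k^{\kappa-1}\rfloor$ epochs with probability at least $1-2\varepsilon_k^\kappa$. Hence

$$\tau(N)\ge N^{s-O(\kappa)}.\tag{13}$$

Conversely, (3) holds on the torus with $K=N$, since $C\ln N<L/2$. It gives $\tau(N)\le CN^{s'}\ln N$ for every $s'>\zeta$. Letting $\kappa\to0$ and $s,s'\to\zeta$ proves **(i)**.

On $\mathbb Z^d$, an occupied level-$k$ block gives an occupied level-$(k+1)$ block after $J$ level-$k$ epochs. By (A), and allowing for a bad epoch among them, this fails with probability at most $C\varepsilon_k^{1-\kappa(d+1)}$. Summing over levels, a configuration that occupies a level-$k$ block dies with probability at most

$$C\varepsilon_k^{1-\kappa(d+1)}.\tag{14}$$

One site fills a block of any fixed level with positive probability. If that level is large, the process then climbs to level $k$ within time $\ell_k^{1+o(1)}$ with probability at least $1/2$. Repeated trials give

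$$\Delta(t)\le C\varepsilon_k^{1-\kappa(d+1)}+\exp\big(-t/\ell_k^{1+o(1)}\big).$$

Taking the last $k$ with $\ell_k\le t^{1-\kappa}$ yields $\Delta(t)\le t^{-(ds-1)+O(\kappa)}$. Together with (4), this proves $\Delta(t)=t^{1-d\zeta+o(1)}$.

Under $P$, reversing time preserves the law of the bonds. Hence $\rho(t)=P(t_*>t)$ and $\rho(t)-\rho(\infty)=\Delta(t)$, which proves **(ii)**.

**Step 9: susceptibility.** In the stationary state, a site is empty exactly when its backward cluster is finite and contains no spontaneous activation. Let $V=\sum_{t\ge0}|\xi_t|$. Time reversal gives

$$\rho_{st}(h)=1-E[e^{-hV};V<\infty],\qquad\big|\rho_{st}^{(k)}(h)\big|=E[V^ke^{-hV};V<\infty].\tag{15}$$

We claim that

$$P(v<V<\infty)=v^{-\phi+o(1)}.\tag{16}$$

The upper bound follows from (ii) and $V\le t_*(2t_*+1)^d$.

For the lower bound, fix a small $\epsilon>0$ and put $K=t^{d-\epsilon}$. Summing the first inequality in (5) over time, for $s>\zeta$,

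$$\sum_{t'=t}^{2t}P(0<|\xi_{t'}|\le K)\le CK^s(\ln K)\,\Delta(t)=t^{1+d(s-\zeta)-\epsilon s+o(1)}.$$

This is $o(t)$ when $s$ is close enough to $\zeta$. With probability at least $\theta/2$, the cluster is therefore alive at time $2t$ and has already covered a volume of at least $t^{d+1-\epsilon}/2$. As in (4), it then dies by time $3t$ with probability at least $t^{1-ds-o(1)}$. Letting $s\to\zeta$ and $\epsilon\to0$ proves (16).

For $k<\phi$, (16) gives $E[V^k;V<\infty]<\infty$, so (15) has a finite limit. For $k>\phi$, summing over dyadic ranges of $V$ bounds (15) above by $h^{\phi-k+o(1)}$. The range $h^{\epsilon-1}<V\le h^{-1}$ has probability $h^{\phi(1-\epsilon)+o(1)}$, and so contributes at least $h^{(\phi-k)(1-\epsilon)+o(1)}$. Letting $\epsilon\to0$ proves **(iii)**. ∎

Both regimes of the susceptibility occur in every dimension. Fix $\alpha>1/d$, and let $b(t)=\lambda$ with probability $\lambda^\alpha$ and $b(t)=1-\lambda$ otherwise. Use single sites as blocks and single time steps as epochs, with cost $X=-\ln b(t)$ at the low value. For $1/d<s<\alpha$, this is a block description with error $\max(\lambda,\lambda^{\alpha-s})$. Lowering $b_0$ by $\lambda/2$ changes the error only by a constant factor.

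For small $\lambda$, Step 7 and (14) therefore show that $b_0>b_{0,c}$, so the theorem applies. Then (13) gives $\zeta\ge s-O(\kappa)$. On the other hand, for $s'>\alpha$ and small $\lambda$,

$$E\,M(0,1)^{-s'}\ge(2d+1)^{-s'}\lambda^{\alpha-s'}>1.$$

Hence $\zeta\to\alpha$ as $\lambda\to0$. Choosing $\alpha>1+2/d$ gives a TGP with finite susceptibility. Choosing $\alpha<1+2/d$ gives an infinite one. Since $\zeta$ is nondecreasing in $b_0$, the divergence then holds on the whole interval between $b_{0,c}$ and this $b_0$.

In summary, a single exponent $\zeta$ fixes the lifetime, the relaxation and the field response throughout the TGP, in every dimension including $d=1$. The divergence of the susceptibility survives demographic noise. It occupies the part of the TGP with $\zeta<1+2/d$, and beyond that part the singularity moves to higher derivatives. Formally $\phi\to\zeta$ as $d\to\infty$, which recovers the active-side mean-field law $\Xi\sim h^{\zeta-1}$ of [3]. The bound $\zeta>1/d$ agrees with [4,5] and excludes, for this model, the vanishing of $\zeta$ at criticality inferred from the simulations in [3].

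The proof is for parallel updating. It does not cover the critical point or the absorbing phase, and it does not decide whether $\Xi(0^+)$ is finite at $\zeta=1+2/d$. Nor does it show that $\zeta$ falls below $1+2/d$ for arbitrarily weak disorder, although this would follow from the prediction $\zeta\to1/d$ of [4]. The relations (ii) and (iii) contain no adjustable exponent once $\zeta$ is measured, so they could be tested in liquid-crystal realizations of directed percolation [15] under a randomly modulated drive.

---

[1] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969); T. Vojta, J. Phys. A **39**, R143 (2006).

[2] E. G. Leigh Jr., J. Theor. Biol. **90**, 213 (1981); A. Kamenev, B. Meerson, and B. Shklovskii, Phys. Rev. Lett. **101**, 268103 (2008).

[3] F. Vazquez, J. A. Bonachela, C. López, and M. A. Muñoz, Phys. Rev. Lett. **106**, 235702 (2011).

[4] T. Vojta and J. A. Hoyos, EPL **112**, 30002 (2015).

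[5] H. Barghathi, T. Vojta, and J. A. Hoyos, Phys. Rev. E **94**, 022111 (2016).

[6] H. Kesten, V. Sidoravicius, and M. E. Vares, Electron. J. Probab. **27** (2022); arXiv:1207.3168.

[7] L. Leproult and M. E. Vares, arXiv:2610.18312, and the work of M. Hilário, M. Sá, R. Sanchis, and A. Teixeira used there.

[8] I. Jensen, Phys. Rev. Lett. **77**, 4988 (1996).

[9] H. Kesten, Acta Math. **131**, 207 (1973).

[10] M. V. Menshikov, Sov. Math. Dokl. **33**, 856 (1986); M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

[11] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[12] J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson, and N. Linial, Israel J. Math. **77**, 55 (1992); M. Talagrand, Ann. Probab. **22**, 1576 (1994). For the form used here, see G. Grimmett, *Probability on Graphs* (Cambridge University Press), Chap. 4.

[13] H. Duminil-Copin, G. Kozma, and V. Tassion, arXiv:1902.03207.

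[14] C. Bezuidenhout and G. Grimmett, Ann. Probab. **18**, 1462 (1990).

[15] K. A. Takeuchi, M. Kuroda, H. Chaté, and M. Sano, Phys. Rev. Lett. **99**, 234503 (2007).
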